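\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=6pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\geq0}}
\newcommand{\one}{\mathbf1}
\newcommand{\Bl}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\SL}{\operatorname{SL}_2(\Z)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sch}{\operatorname{sch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\id}{\operatorname{id}}
\numberwithin{equation}{section}

\title[A modular proof of pure evenness]{A modular proof that holomorphic
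integer-graded vertex operator superalgebras are purely even}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Dong, Sun and Wang that a
strongly rational, holomorphic, integer-graded vertex operator
superalgebra has no odd vectors. The proof rests on modular invariance of
trace functions. It needs neither tensor categories nor any finiteness
property of the even subalgebra. We first find a parity-twisted module of
nonpositive lowest weight. We then attach to it a formal series in $z$ and
$q$ whose Taylor coefficients are modular forms and whose Fourier
coefficients are finite exponential sums. A dimension count shows that such
a series is independent of $z$, and this forces the odd part to vanish.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\renewcommand{\thetheorem}{\arabic{theorem}}

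A rational vertex operator algebra (VOA) is holomorphic if it has just one
irreducible module. By Zhu's theorem \cite{Zhu}, the trace functions of a
$C_2$-cofinite holomorphic VOA are scalar-valued modular forms. This is
a severe restriction, and it underlies Schellekens' list
\cite{Schellekens} of weight-one Lie algebras at central charge $24$.

The same definition makes sense for a vertex operator superalgebra (VOSA).
If odd vectors are given half-integral weights, holomorphic examples are
plentiful, beginning with free fermions. If all weights are integers, the
situation is different. Van Ekeren and Rodr\'iguez Morales \cite{EM} showed
that the odd part then vanishes at central charges $8$ and $16$, and they
drew up a list of candidates at central charge $24$. Dong, Sun and Wang
\cite{DSW} recently settled the question for all central charges. The purpose
of this paper is to give a simpler proof of their theorem.

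\begin{theorem}[Dong--Sun--Wang]\label{thm:main}
Let $V$ be an integer-graded VOSA of CFT-type which is simple,
self-contragredient, rational, $C_2$-cofinite and holomorphic. Then
$V_{\bar1}=0$.
\end{theorem}

The proof in \cite{DSW} takes place in the module category of the even
subalgebra $V_{\bar0}$. It establishes $C_2$-cofiniteness of $V_{\bar0}$ by
adapting Miyamoto's orbifold argument \cite{Miyamoto}, and rationality of
$V_{\bar0}$ by logarithmic tensor category theory and results of McRae
\cite{McRae}. It then applies Huang's modularity theorem \cite{Huang},
proves from four-point functions that nonvacuum simple currents have positive
weight, and concludes with the quantum dimension formula of \cite{DJX}.
Li and Liu \cite{LiLiu} have given another proof of positivity for simple
currents of order two, using simple current extensions. Their result can
replace the four-point argument, but it also presupposes that $V_{\bar0}$ is
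strongly rational.

We use none of these results, and we never consider the module category of
$V_{\bar0}$. Our one substantial input is Zhu's modular invariance theorem
for $V$ itself, in the twisted super version of Dong and Zhao \cite{DZ}. It
is combined with the following elementary statement about modular forms.

\begin{theorem}\label{thm:liouville}
Let $k\in\Z$ and $d\in\N$, and consider a formal series
\begin{equation}\label{eq:shape}
 \Psi=\sum_{n\geq0}\ \sum_{r\in\frac12\Z,\ |r|\leq n+d}
       A(n,r)\,e^{rz}q^n\ \in\ \C[[z,q]].
\end{equation}
Suppose that, for each $s\geq0$, the coefficient of $z^s$ in $\Psi$ is the
$q$-expansion of a holomorphic modular form of weight $k+s$ for $\SL$. Then
$\Psi$ is independent of $z$.
\end{theorem}

This is a formal substitute for the fact that an elliptic function without
poles is constant. No convergence in $z$ and no elliptic transformation law
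is assumed.

Here is how it is applied. Let $V$ be as in Theorem~\ref{thm:main}, put
$U=V_{\bar0}$ and $F=V_{\bar1}$, and let $\sigma$ be the parity automorphism.
Since the character of $V$ dominates its supercharacter, modular invariance
gives the following.

\begin{proposition}\label{prop:twisted}
If $F\neq0$, then $V$ has an irreducible ordinary $\sigma$-twisted module
whose lowest weight $h$ satisfies $h\in\frac14\Z$ and $h\leq0$.
\end{proposition}

From a lowest-weight vector of this module we construct a series
$\Lambda(y)\in U[[y]]$ with constant term $\one$. One may think of
$y^{-2h}\Lambda(y)$ as the operator product of two twist fields, and of its
supertrace over $V$ as their two-point function on a torus, which has no pole
because $h\leq0$. We verify directly that the sixth power of this supertrace,
suitably normalized, satisfies the hypotheses of Theorem~\ref{thm:liouville}.
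It is therefore independent of $z=\log(1+y)$. But the trace over $U$ involves
only the exponentials $e^{rz}$ with $r\in\Z$, and the trace over $F$ only
those with $r\in\frac12+\Z$. So the trace over $F$ vanishes, and setting
$z=0$ gives $F=0$.

Several ingredients are adapted from earlier work. The plan of playing
character asymptotics against the lowest weight of the twisted sector is that
of \cite{DSW}. The existence of the twisted module follows Dong, Li and Mason
\cite{DLM}, and the inequality $h\leq0$ is M\"oller's comparison of characters
\cite{Moeller}, whose direction is reversed in the super case. The
coefficients of $\Lambda$ are twisted analogues of the Casimir vectors of
Matsuo \cite{Matsuo}, whose torus traces are studied by Tuite and Van
\cite{TV}. Bounding spaces of Jacobi forms, or of formal series, by orders of
vanishing is a technique found in \cite{EZ,Aoki,BR}. We have not found
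Theorem~\ref{thm:liouville}, or this use of it, in the literature.

\begin{remark}
We reprove only Theorem~\ref{thm:main}. The positivity theorem of \cite{DSW}
for simple currents of an arbitrary strongly rational VOA is bypassed, not
recovered.
\end{remark}

Section~\ref{sec:prelim} fixes conventions and states the results we quote.
Proposition~\ref{prop:twisted} is proved in Section~\ref{sec:twisted}, and
Theorem~\ref{thm:liouville} in Section~\ref{sec:formal}.
Section~\ref{sec:casimir} constructs $\Lambda$, and Section~\ref{sec:proof}
deduces Theorem~\ref{thm:main}.

\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
\section{Vertex operator superalgebras and their trace functions}
\label{sec:prelim}

\subsection{Conventions}

Throughout, $V=U\oplus F$ satisfies the hypotheses of Theorem~\ref{thm:main},
understood as in \cite{DSW}. We write $Y(a,x)=\sum_ma_mx^{-m-1}$ for the
vertex operators, $|a|\in\{0,1\}$ for parity, $\omega$ for the conformal
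vector and $c$ for the central charge. The weight spaces $V_n=U_n\oplus F_n$
are finite-dimensional, they vanish for $n<0$, and $V_0=\C\one$. The span
$C_2(V)$ of the vectors $a_{-2}b$ has finite codimension. Rationality and
holomorphicity together say that each admissible untwisted supermodule is a
direct sum of copies of $V$ and of its parity reversal.

Self-contragredience provides a nondegenerate even bilinear form such that
\begin{equation}\label{eq:invariance}
 \langle Y(a,x)u,v\rangle=(-1)^{|a||u|}
 \bigl\langle u,Y\bigl(e^{xL(1)}(-x^{-2})^{L(0)}a,x^{-1}\bigr)v\bigr\rangle .
\end{equation}
In particular $L(n)$ is adjoint to $L(-n)$, and distinct weight spaces are
orthogonal. We normalize the form by $\langle\one,\one\rangle=1$.

\subsection{Twisted modules}

We follow \cite{DZ}, where modules need not carry a parity grading. A module
which admits a compatible one is called \emph{$\sigma$-stable}. A weak
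$\sigma$-twisted module $W$ has fields
$Y_W(a,x)=\sum_{m\in|a|/2+\Z}a_mx^{-m-1}$ satisfying truncation,
$Y_W(\one,x)=\id$, and the Borcherds identity
\begin{multline}\label{eq:borcherds}
 \sum_{j\geq0}\binom mj(a_{l+j}b)_{m+k-j}\\
 =\sum_{j\geq0}(-1)^j\binom lj
 \bigl(a_{m+l-j}b_{k+j}-(-1)^{l+|a||b|}b_{k+l-j}a_{m+j}\bigr)
\end{multline}
for $l\in\Z$, $m\in\frac{|a|}2+\Z$ and $k\in\frac{|b|}2+\Z$. We use its two
standard consequences, locality and associativity. If $N\geq0$ and
$y^NY(a,y)b\in V[[y]]$, then
\begin{align}
 (x_1-x_2)^N\,[Y_W(a,x_1),Y_W(b,x_2)]_{\mathrm{super}}&=0,
 \label{eq:locality}\\
 \bigl((x_1-x_2)^NY_W(a,x_1)Y_W(b,x_2)\bigr)\big|_{x_1=x_2+y}
 &=y^NY_W(Y(a,y)b,x_2),\label{eq:assoc}
\end{align}
where powers of $x_2+y$ are expanded in nonnegative powers of $y$.

The module is \emph{admissible} if it has a grading
$W=\bigoplus_{j\in\frac12\N}W(j)$ for which $a_m$ has degree $\wt a-m-1$. It
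is \emph{ordinary} if $L(0)$ is semisimple, with finite-dimensional
eigenspaces and weights bounded below in each coset of $\Z$. For
$g\in\{1,\sigma\}$, one calls $V$ \emph{$g$-rational} if its admissible
$g$-twisted modules are completely reducible. We do not assume that $V$ is
$\sigma$-rational.

The twisted Zhu algebra $A_\sigma(V)$ is a unital associative algebra in which
the class of $\omega$ is central. It acts on the top level $W(0)$ of each
admissible $\sigma$-twisted module, with $\omega$ acting as $L(0)$. Every
simple $A_\sigma(V)$-module is the top level of an irreducible admissible
$\sigma$-twisted module \cite[Theorems~3.1 and~3.2]{DZ}. Since $V$ is
$C_2$-cofinite, $A_\sigma(V)$ is finite-dimensional
\cite[Proposition~2.17(c)]{DK}.

\subsection{Trace functions}

Put $o(v)=v_{\wt v-1}$ for homogeneous $v$, and extend linearly. Zhu's second
grading $V=\bigoplus_sV_{[s]}$ is the eigenspace decomposition of
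\begin{equation}\label{eq:Lzero}
 L[0]=\sum_{n\geq0}\beta_nL(n),\qquad\text{where}\quad
 \sum_{n\geq0}\beta_ny^{n+1}=(1+y)\log(1+y).
\end{equation}
Let $q=e^{2\pi i\tau}$ with $\tau$ in the upper half-plane. The following is
\cite[Theorems~4.2--4.4]{DZ} for the group generated by $\sigma$. See
\cite{vE} for a more general treatment.

\begin{theorem}[Dong--Zhao]\label{thm:DZ}
For a $C_2$-cofinite integer-graded VOSA $V$ and $g,g'\in\{1,\sigma\}$, there
are vector spaces $\Bl(g,g')$ of functions $S(v,\tau)$, linear in $v\in V$ and
holomorphic in $\tau$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\gamma=\left(\begin{smallmatrix}\mathsf a&\mathsf b\\
\mathsf c&\mathsf d\end{smallmatrix}\right)\in\SL$, the formula
$(S|\gamma)(v,\tau)=(\mathsf c\tau+\mathsf d)^{-s}S(v,\gamma\tau)$ for
$v\in V_{[s]}$ defines an isomorphism
$\Bl(g,g')\to\Bl(g^{\mathsf a}g'^{\mathsf c},g^{\mathsf b}g'^{\mathsf d})$.
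\item If $M$ is an irreducible, ordinary, $\sigma$-stable $g$-twisted module,
then $\str_Mo(v)q^{L(0)-c/24}$ and $\tr_Mo(v)q^{L(0)-c/24}$ converge, and they
belong to $\Bl(g,1)$ and $\Bl(g,\sigma)$ respectively.
\item If $V$ is $g$-rational, the functions in \textup{(ii)} span $\Bl(g,1)$
and $\Bl(g,\sigma)$.
\end{enumerate}
\end{theorem}

We write $\sch_M$ and $\ch_M$ for the values of the functions in (ii) at
$v=\one$, and we set
$$
 Z(v,\tau)=\str_Vo(v)q^{L(0)-c/24}.
$$

\begin{lemma}\label{lem:scalar}
The spaces $\Bl(1,1)$ and $\Bl(1,\sigma)$ are one-dimensional. There is a
character $\chi$ of $\SL$ with $\chi^6=1$ and $Z|\gamma=\chi(\gamma)Z$.
Moreover $c\in4\Z$.
\end{lemma}

\begin{proof}
We first check that it does no harm to forget parity gradings. By
\eqref{eq:invariance} and nondegeneracy, every nonzero submodule of $V$,
parity-graded or not, contains $\one$. So $V$ is irreducible. An admissible
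module $M$ is a direct summand of the supermodule $M\otimes\C^{1|1}$, on which
$a$ acts by $Y_M(a,x)\otimes\xi^{|a|}$ for an odd involution $\xi$ of
$\C^{1|1}$. Hence $M$ is a direct sum of copies of $V$.

Theorem~\ref{thm:DZ}(iii) now gives the first assertion, and (i) gives the
character $\chi$. Taking $v=\one$ shows that $\chi$ factors through
$\operatorname{PSL}_2(\Z)$, which is generated by elements of orders $2$ and
$3$. Thus $\chi^6=1$. Its value on $\tau\mapsto\tau+1$ is $e^{-2\pi ic/24}$,
so $c\in4\Z$.
\end{proof}

\section{A twisted module of nonpositive lowest weight}\label{sec:twisted}

In this section we assume $F\neq0$. We begin with the existence of a twisted
module, by the standard argument of \cite{DLM}.

\begin{lemma}\label{lem:existence}
There is an irreducible ordinary $\sigma$-twisted module
$W=\bigoplus_{j\in\frac12\N}W_{h+j}$ with $W_h\neq0$, for some $h\in\C$.
\end{lemma}

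\begin{proof}
By Theorem~\ref{thm:DZ}(i) and Lemma~\ref{lem:scalar},
$\Bl(\sigma,1)\cong\Bl(1,\sigma)$ is nonzero. If there were no nonzero
admissible $\sigma$-twisted module, $V$ would be trivially $\sigma$-rational,
and Theorem~\ref{thm:DZ}(iii) would give $\Bl(\sigma,1)=0$. Hence
$A_\sigma(V)\neq0$. A simple $A_\sigma(V)$-module is finite-dimensional, and it
is the top level $W(0)$ of an irreducible admissible module $W$. The operator
$L(0)$ is a scalar $h$ on $W(0)$, and so $W(j)=W_{h+j}$.

It remains to see that $\dim W(j)<\infty$. Choose a finite set $X$ of
homogeneous vectors of positive weight which, together with $\one$, span $V$
modulo $C_2(V)$. The module $W$ is spanned by monomials
$a^1_{m_1}\cdots a^t_{m_t}w$ with $w\in W(0)$. Call $\sum_i\wt a^i$ the length
of such a monomial, and work modulo monomials of smaller length. The modes
supercommute, by \eqref{eq:borcherds} with $l=0$. The modes of vectors in
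$C_2(V)$ act as zero, by \eqref{eq:borcherds} with $l=-2$, so we may take all
$a^i$ in $X$. A mode that does not raise the degree can be moved to the right
and absorbed into $w$, which lowers the length. By induction on length, $W$ is
spanned by products of degree-raising modes of elements of $X$ applied to
$W(0)$. There are finitely many such products of each degree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twisted}]
Take $W$ as in Lemma~\ref{lem:existence}. The modes of odd vectors change
weights by elements of $\frac12+\Z$, so giving $W_{h+j}$ the parity of $2j$
makes $W$ $\sigma$-stable. Its supercharacter is
$$
 \sch_W(\tau)=q^{h-c/24}\bigl(\dim W_h+O(q^{1/2})\bigr)\neq0.
$$
The transformation $\tau\mapsto-1/\tau$ carries $\Bl(1,\sigma)$ onto
$\Bl(\sigma,1)$, and both are one-dimensional. Therefore
\begin{equation}\label{eq:S}
 \ch_V(-1/\tau)=\kappa\sch_W(\tau)\qquad\text{for some }\kappa\neq0.
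\end{equation}

The substitution $\tau\mapsto\tau+1$ multiplies $\ch_V$ by $e^{-2\pi ic/24}$.
By \eqref{eq:S}, the substitution $\tau\mapsto\tau/(1-2\tau)$ multiplies it by
$e^{4\pi i(h-c/24)}$. Their composite $\tau\mapsto(1-\tau)/(1-2\tau)$ is an
involution, so the product of the two factors has square $1$. This says that
$4h-c/4\in\Z$, and hence $4h\in\Z$.

Finally, Lemma~\ref{lem:scalar} and \eqref{eq:S} give, for $t>0$,
$$
 |\sch_V(it)|=|\sch_V(i/t)|\leq\ch_V(i/t)=|\kappa|\,|\sch_W(it)|.
$$
As $t\to\infty$, the left side is asymptotic to $e^{2\pi tc/24}$, and the right
side to a constant multiple of $e^{2\pi t(c/24-h)}$. Thus $h\leq0$.
\end{proof}

\section{Formal series with modular Taylor coefficients}\label{sec:formal}

This section is independent of the others. We use three classical facts about
holomorphic modular forms for $\SL$. Forms of odd weight vanish. A nonzero form
of weight $K$ vanishes to order at most $K/12$ at $q=0$. The $q$-expansions of
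the Eisenstein series $E_4$ and $E_6$ are algebraically independent.

Fix $d\in\N$. Let $\J_K$ be the space of series of the shape \eqref{eq:shape}
whose coefficient of $z^s$ is a modular form of weight $K+s$ for every $s$.

\begin{lemma}\label{lem:dimension}
As $K\to\infty$, we have $\dim\J_K\leq K^2/64+O(K)$.
\end{lemma}

\begin{proof}
Let $0\neq\Psi\in\J_K$, and let $Q(z)q^n$ be its lowest nonzero term in $q$.
Then $Q$ is a combination of at most $4(n+d)+1$ distinct exponentials. By the
Vandermonde determinant, the coefficient of $z^s$ in $Q$ is nonzero for some
$s\leq4(n+d)$. The coefficient of $z^s$ in $\Psi$ is then a modular form of
weight $K+s$ vanishing to order exactly $n$. Hence
$$
 12n\leq K+s\leq K+4n+4d,\qquad\text{that is,}\qquad n\leq(K+4d)/8.
$$
So an element of $\J_K$ is determined by its coefficients $A(n,r)$ with
$n\leq(K+4d)/8$. Since forms of odd weight vanish, we also have
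$A(n,-r)=(-1)^KA(n,r)$, and only $r\geq0$ is needed. Therefore
\[
 \dim\J_K\leq\sum_{0\leq n\leq(K+4d)/8}(2n+2d+1)=\frac{K^2}{64}+O(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
The operator $\partial_z$ maps $\J_K$ to $\J_{K+1}$. Multiplication by $E_4$ or
$E_6$ maps $\J_K$ to $\J_{K+4}$ or $\J_{K+6}$. Thus, for $\Psi\in\J_k$ and
$N\in\N$, the series
$$
 E_4^aE_6^b\,\partial_z^{\,2(N-2a-3b)}\Psi,
 \qquad a,b\in\N,\quad 2a+3b\leq N,
$$
all lie in $\J_{k+2N}$. There are at least $N^2/12$ such pairs $(a,b)$, whereas
$\dim\J_{k+2N}\leq N^2/16+O(N)$ by Lemma~\ref{lem:dimension}. For large $N$
there is therefore a linear relation among these series, with coefficients
$\mu_{a,b}\in\C$ not all zero. The coefficient of $e^{rz}$ in this relation
reads
$$
 \Bigl(\sum_{a,b}\mu_{a,b}\,r^{2(N-2a-3b)}E_4^aE_6^b\Bigr)
 \Bigl(\sum_nA(n,r)q^n\Bigr)=0\quad\text{in }\C[[q]].
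$$
For $r\neq0$ the first factor is nonzero, by algebraic independence. Hence
$A(n,r)=0$ for all $n$ and all $r\neq0$.
\end{proof}

\section{Casimir vectors of a twisted module}\label{sec:casimir}

Let $W=\bigoplus_{j\in\frac12\N}W_{h+j}$ be an ordinary $\sigma$-twisted module
with $W_h\neq0$. Choose $w\in W_h$ and $w'\in W_h^*$ with $w'(w)=1$, and extend
$w'$ by zero on the other weight spaces. Define a linear form $\ell$ on $V$ by
$$
 w'\bigl(Y_W(b,x)w\bigr)=\ell(b)\,x^{-s},\qquad b\in V_s.
$$
Then $\ell(\one)=1$, $\ell(F)=0$ and $\ell(b)=w'(o(b)w)$ for $b\in U$. Define
$\lambda^{(s)}\in U_s$ and $\Lambda(y)\in U[[y]]$ by
\begin{equation}\label{eq:Lambda}
 \langle\lambda^{(s)},b\rangle=(-1)^s\ell(b)\quad(b\in V_s),\qquad
 \Lambda(y)=\sum_{s\geq0}\lambda^{(s)}y^s.
\end{equation}
Note that $\Lambda(0)=\one$. We need two properties of $\Lambda$. The first
will make its Taylor coefficients modular after taking supertraces.

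\begin{lemma}\label{lem:homogeneous}
Let $\rho(z)=\bigl(z/(2\sinh\frac z2)\bigr)^{2h}\in1+z\C[[z]]$. Then
$$
 \rho(z)\Lambda(e^z-1)=\sum_{s\geq0}u^{(s)}z^s
 \qquad\text{with }u^{(s)}\in V_{[s]}.
$$
\end{lemma}

\begin{proof}
Let $b\in U_s$ and $n\geq1$. The derivative property gives
$\ell(L(-1)b)=-s\,\ell(b)$. Apply \eqref{eq:borcherds} with $a=\omega$, $m=2$,
$l=-n$ and $k=s+n-2$ to $w$, and evaluate $w'$ on the result. For $j>0$ we have
$L(j)w=0$ and $w'\circ L(-j)=0$, so we obtain
$$
 \ell\bigl((L(-n-1)+2L(-n)+L(1-n))b\bigr)=\delta_{n,1}\,h\,\ell(b).
$$
Induction on $n$ gives $\ell(L(-n)b)=(-1)^n(s+(n-1)h)\,\ell(b)$. By
\eqref{eq:Lambda} this means
$L(n)\lambda^{(s+n)}=(s+(n-1)h)\lambda^{(s)}$. In other words,
$$
 L(0)\Lambda=y\partial_y\Lambda,\qquad
 L(n)\Lambda=y^n\bigl(y\partial_y+(n-1)h\bigr)\Lambda\quad(n\geq1).
$$
Put $f(y)=(1+y)\log(1+y)$ and $y=e^z-1$. Summing with the coefficients in
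\eqref{eq:Lzero} yields
$$
 L[0]\Lambda=f\,\partial_y\Lambda+h\Bigl(f'-\frac{2f}{y}+1\Bigr)\Lambda
 =z\partial_z\Lambda+h\Bigl(2-z\coth\frac z2\Bigr)\Lambda.
$$
Since $z\rho'/\rho=h(2-z\coth\frac z2)$, we get
$L[0](\rho\Lambda)=z\partial_z(\rho\Lambda)$, which is the assertion.
\end{proof}

The second property controls the Fourier coefficients. For $n\geq0$ define
elements of $\C[[z]]$ by
$$
 P_n^{0}(z)=\tr_{U_n}o\bigl(\Lambda(e^z-1)\bigr),\qquad
 P_n^{1}(z)=\tr_{F_n}o\bigl(\Lambda(e^z-1)\bigr).
$$

\begin{lemma}\label{lem:exponential}
For $p\in\{0,1\}$, the series $P_n^p$ is a linear combination of the
exponentials $e^{rz}$ with $r\in\frac p2+\Z$ and $|r|\leq n$.
\end{lemma}

\begin{proof}
Let $b\in V_i$ and $b'\in V_j$ have parity $p$. As $V$ has no negative weights,
\eqref{eq:locality} and \eqref{eq:assoc} hold with $N=i+j$. The series
$$
 G=(x_1-x_2)^{i+j}\,w'\bigl(Y_W(b,x_1)Y_W(b',x_2)w\bigr)
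$$
is homogeneous of degree $0$. Because $w$ has lowest weight, the exponents of
$x_2$ in $G$ are at least $-j$. By \eqref{eq:locality}, the exponents of $x_1$
are likewise at least $-i$. Thus $G=\sum_rg_r(x_1/x_2)^r$, summed over
$r\in\frac p2+\Z$ with $-i\leq r\leq j$. Now \eqref{eq:Lambda} and
\eqref{eq:assoc} give
\begin{equation}\label{eq:two-point}
 \langle\Lambda(y),Y(b,-1)b'\rangle
 =(-y)^{i+j}\,\ell\bigl(Y(b,y)b'\bigr)
 =(-1)^{i+j}\sum_rg_r(1+y)^r.
\end{equation}

Next let $a,a'\in V_n$ have parity $p$, and let $u\in U$. Skew symmetry reads
$Y(u,x)a=e^{xL(-1)}Y(a,-x)u$. Together with \eqref{eq:invariance} it gives
\begin{align*}
 \langle o(u)a,a'\rangle=\langle Y(u,1)a,a'\rangle
 &=\langle Y(a,-1)u,e^{L(1)}a'\rangle\\
 &=(-1)^n\bigl\langle u,Y(e^{-L(1)}a,-1)e^{L(1)}a'\bigr\rangle.
\end{align*}
In each pairing only one weight component contributes, so the evaluations at
$x=\pm1$ are legitimate. The vectors $e^{-L(1)}a$ and $e^{L(1)}a'$ are finite
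sums of homogeneous vectors of parity $p$ and weight at most $n$. Taking
$u=\Lambda(y)$ coefficientwise and using \eqref{eq:two-point}, we find that
$\langle o(\Lambda(y))a,a'\rangle$ is a linear combination of the powers
$(1+y)^r$ with $r\in\frac p2+\Z$ and $|r|\leq n$. Summing over dual bases and
setting $y=e^z-1$ proves the lemma.
\end{proof}

\section{Vanishing of the odd part}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $F\neq0$, and apply Section~\ref{sec:casimir} to the module of
Proposition~\ref{prop:twisted}. Then $d=-12h$ is a nonnegative integer. Put
$$
 P=\sum_{n\geq0}\bigl(P_n^0(z)-P_n^1(z)\bigr)q^n\in\C[[z,q]].
$$
The coefficient of $q^0$ in $P$ is $1$, because $V_0=\C\one$ and $o(u)\one=0$
for $u$ of positive weight. With $u^{(s)}$ as in Lemma~\ref{lem:homogeneous},
we have
$$
 \sum_{s\geq0}Z(u^{(s)},\tau)\,z^s=\rho(z)\,q^{-c/24}P.
$$
Let $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$, and recall that $c/4\in\Z$. Define
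\begin{equation}\label{eq:Psi}
 \Psi=\Delta^{c/4}z^{d}\Bigl(\sum_{s\geq0}Z(u^{(s)},\tau)\,z^s\Bigr)^6
 =\bigl(e^{z/2}-e^{-z/2}\bigr)^{d}\,P^6\prod_{n\geq1}(1-q^n)^{6c}.
\end{equation}
By Lemma~\ref{lem:exponential}, the second expression has the shape
\eqref{eq:shape}. By Lemmas~\ref{lem:scalar} and~\ref{lem:homogeneous}, each
$Z(u^{(s)},\tau)$ is holomorphic in $\tau$ and transforms with weight $s$ and
character $\chi$, where $\chi^6=1$. The first expression therefore shows that
the coefficient of $z^s$ in $\Psi$ is holomorphic in $\tau$ and transforms with
weight $3c-d+s$ and trivial character. It has no pole at $q=0$, by the second
expression. Hence Theorem~\ref{thm:liouville} applies with $k=3c-d$, and $\Psi$
is independent of $z$.

The coefficient of $q^0$ in $\Psi$ is $(e^{z/2}-e^{-z/2})^d$, so $d=0$. Then
\eqref{eq:Psi} gives $6P^5\partial_zP=0$, and so $\partial_zP=0$. Thus
$P_n^0-P_n^1$ is constant for each $n$. By Lemma~\ref{lem:exponential}, $P_n^0$
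involves only integral exponents $r$, and $P_n^1$ only nonintegral ones. Linear
independence of exponentials forces $P_n^1=0$. Since $\Lambda(0)=\one$, we
conclude that
$$
 \dim F_n=P_n^1(0)=0\qquad\text{for all }n,
$$
contrary to the assumption $F\neq0$.
\end{proof}

\begin{remark}
Holomorphicity enters only through Lemma~\ref{lem:scalar}. For a strongly
rational VOSA with several irreducible modules, such as the affine
superalgebra $L_1(\mathfrak{osp}(1|2))$ discussed in \cite{DSW}, the function
$Z$ is just one component of a vector-valued modular form, and
Theorem~\ref{thm:liouville} does not apply.
\end{remark}

\end{document}
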